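\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb C}
\newcommand{\NM}{\mathbb N}
\newcommand{\RM}{\mathbb R}
\newcommand{\SM}{\mathbb S}
\newcommand{\TM}{\mathbb T}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\KM}{\mathbb K}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
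\newcommand{\Zz}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kubo}{Kubo}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Kubo Formulas for Curved Boundaries in Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kubo formula expresses the strong invariant of a topological insulator as a trace of commutators with $d$ half-space projections. Martinian and Stoiber recently proved it for rapidly decaying operators on $\RM^d$ and polynomially transverse half-spaces. We extend it to coarsely transverse half-spaces in any proper metric space, for bulk, edge and corner invariants alike. The Kubo cocycle computes the index pairing on every $*$-algebra which contains the half-space projections and on which its terms are trace class. Unless the pairing vanishes identically, every K-theory class of the Roe algebra has a representative in such an algebra after stabilization. Applications include all spaces of polynomial growth, mobility gaps and hyperbolic lattices. Finally, we ask whether it suffices that the Kubo traces of a single projection or unitary exist. The answer is yes for $d\leq 2$ and no for every $d\geq 4$.
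\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The strong invariant of a free-fermion insulator can be defined without translation invariance, by pairing the Fermi projection or Fermi unitary with a position-space Dirac operator \cite{BES,PSB}. It is connected to transport by a trace formula. If $p$ is a Fermi projection in the plane and $P_1,P_2$ project onto the standard half-planes, then the Kubo formula for the Hall conductance reads
\begin{equation}\label{eq:hall}
\Ind\Big(p\,\frac{X_1+\imath X_2}{|X_1+\imath X_2|}\,p+1-p\Big)=-2\pi\imath\Tr\big(p\,[[P_1,p],[P_2,p]]\big),
\end{equation}
see \cite{BES,ASS,EGS,Kitaev}. The left-hand side makes sense for every projection in a Roe algebra, while the right-hand side needs a trace-class condition. This paper is about what else is needed for the two to agree, in any dimension and on any space.

Curved half-planes were treated by Drouot and Zhu \cite{DZ} and, on spaces of polynomial growth, by Ludewig and Thiang \cite{LT23}. For arbitrarily many half-spaces, Ludewig and Thiang \cite{LT25} proved quantization on every proper metric space, but for operators of finite propagation; see \cite{EL,Bunke} for related comparisons with index pairings. Fermi projections rarely have finite propagation, and a sequel on decaying operators is announced in \cite{LT25}.

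The closest result to ours is due to Martinian and Stoiber \cite{MS}. They identify the Kubo trace with the index pairing for rapidly decaying operators and polynomially transverse half-spaces in two situations. In the first, the space has polynomial growth and the map to a lattice defined by the distances to the boundaries has bounded multiplicity \cite[Theorem~5.19]{MS}. In the second, the space is coarsely equivalent to $\RM^d$ \cite[Theorems~1.4 and~5.23]{MS}. There they use the classification of half-spaces by a degree, and their edge formula covers the classes which come from the bulk. Drouot \cite{Drouot} has since given an elementary proof that the Kubo trace on $\ZM^d$, $d$ even, is proportional to this degree.

We will need no assumption on the space. Let $\Xx$ be a proper metric space with a geometric module $\Hh$, and let $\Zz\subset\Xx$ be closed and non-empty. The choice $\Zz=\Xx$ describes the bulk, and smaller sets describe edges and corners. A \emph{half-space} is any Borel set $\Yy_j$ such that $\Yy_j$ and $\Yy_j^c$ are non-empty. We write $P_j$ for its projection, $F_j=2P_j-1$, and $\delta_j(x)=\dist(x,\Yy_j^c)-\dist(x,\Yy_j)$. Put $\delta=(\delta_1,\dots,\delta_d)$, where $d\geq1$. The half-spaces are \emph{coarsely transverse relative to $\Zz$} if
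\[
|\delta(x)|+\dist(x,\Zz)\longrightarrow\infty\qquad\text{as }x\to\infty .
\]
Under this condition the Dirac operator $D_{\Yy_1,\dots,\Yy_d}$ built from $\delta$ pairs with the K-theory of the relative Roe algebra $C^*(\Zz\subset\Xx)$.

By a \emph{representative} we mean an idempotent if $d$ is even and an invertible if $d$ is odd. For a permutation $\sigma\in\mathfrak S_d$ set
\[
K_\sigma(a)=\begin{cases}
a\,[F_{\sigma(1)},a]\,[F_{\sigma(2)},a]\cdots[F_{\sigma(d)},a], & d\text{ even},\\
(a^{-1}-1)\,[F_{\sigma(1)},a]\,[F_{\sigma(2)},a^{-1}]\cdots[F_{\sigma(d)},a], & d\text{ odd}.
\end{cases}
\]
With the normalization of \cite{MS}, the Kubo trace is
\[
\Kubo(a)=\Xi_d\Tr\sum_{\sigma\in\mathfrak S_d}(-1)^\sigma K_\sigma(a),\qquad
\Xi_{2n}=\frac{(-\imath\pi)^n}{2^n\,n!},\quad
\Xi_{2n+1}=-\frac{(-\imath\pi)^n}{2^{2n+1}(2n+1)!!}.
\]

\begin{definition}\label{def:summable}
A unital $*$-algebra $\Aa$ of bounded operators containing $F_1,\dots,F_d$ is \emph{summable} if
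$[F_{\sigma(1)},b_1]\cdots[F_{\sigma(d)},b_d]$ is trace class for all $\sigma\in\mathfrak S_d$ and $b_1,\dots,b_d\in\Aa$. A representative is summable if it is an idempotent, respectively an invertible element, of such an algebra.
\end{definition}

This just says that each term of the Kubo cocycle is defined on $\Aa$. We ask for no topology on $\Aa$ and no functional calculus. Our main result, proved in Sections~\ref{sec:kubo} and~\ref{sec:summable}, is the following.

\begin{theorem}[Kubo formula]\label{thm:main}
Let $\Xx$ be a proper metric space and let $\Yy_1,\dots,\Yy_d$ be coarsely transverse relative to $\Zz$. Let $A$ be the Roe algebra $C^*(\Zz\subset\Xx)$ or the uniform Roe algebra $C^*_u(\Zz\subset\Xx)$.
\begin{enumerate}[\rm(i)]
\item Every summable representative $a$ in a matrix algebra over $A^+$ or $(A\otimes\KM)^+$ satisfies
\begin{equation}\label{eq:main}
\langle[a],[D_{\Yy_1,\dots,\Yy_d}]\rangle=\Kubo(a).
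\end{equation}
\item Suppose that none of the $2^d$ projections $\prod_j\frac12(1\pm F_j)$ is zero. Then every class in $K_{d\bmod2}(A)$ has a summable representative over $(A\otimes\KM)^+$.
\end{enumerate}
\end{theorem}

If one of the projections in (ii) is zero, then the index pairing vanishes identically (Remark~\ref{rem:orthant}). Otherwise the Kubo formula computes it on the whole K-group. This requires neither bounded geometry, nor a growth condition, nor a rate of transversality, nor uniform local compactness.

In applications one wants to insert a given operator, so we also provide criteria for summability. Say that $\Xx$ has polynomial growth if it has a Borel partition into cells of bounded diameter, indexed by points $x$ chosen one from each cell, such that every ball of radius $r$ contains at most $C(1+r)^\nu$ of these points. We write $\chi_x$ for the cell projections and $\langle t\rangle=1+t$. The half-spaces are \emph{polynomially transverse} if $1+|\delta(x)|+\dist(x,\Zz)\geq c\langle\dist(x,x_*)\rangle^{s}$ for some $c,s>0$ and $x_*\in\Xx$.

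\begin{theorem}\label{thm:examples}
In each of the following cases $a$ is summable, its index pairing is defined, and \eqref{eq:main} holds.
\begin{enumerate}[\rm(i)]
\item The space has polynomial growth, the half-spaces are polynomially transverse relative to $\Zz$, and $a$ is a projection ($d$ even) or unitary ($d$ odd). For some constant matrix $s(a)$, some $\mu\geq0$ and all $k$,
\begin{equation}\label{eq:decay}
\|\chi_x(a-s(a))\chi_y\|_1\leq C_k\,\langle\dist(x,x_*)\rangle^{\mu}\,\langle\dist(x,y)\rangle^{-k}\,\langle\dist(x,\Zz)\rangle^{-k}.
\end{equation}
\item The space is uniformly discrete, the half-spaces are coarsely transverse relative to $\Zz=\Xx$, and $a$ is the Fermi projection ($d$ even) or Fermi unitary ($d$ odd) of a bounded invertible Hamiltonian on $\ell^2(\Xx,\CM^N)$ of propagation at most $\rho$. The function
\[
n(R)=\#\{x:\ |\delta_1(x)|\leq\rho,\ |\delta_j(x)|\leq R\text{ for all }j\}
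\]
grows subexponentially.
\end{enumerate}
\end{theorem}

For $\mu=0$, condition \eqref{eq:decay} holds on the Schwartz algebras of \cite{MS}. Thus (i) extends their Kubo formula to all spaces of polynomial growth, to all edge classes and to corners. Allowing $\mu>0$ covers mobility gaps, where $a$ need not lie in a Roe algebra. In (ii) only the growth of one boundary matters, so that gapped Hamiltonians on hyperbolic lattices are covered however small the gap is; see Examples~\ref{ex:mobility} and~\ref{ex:hyperbolic}. Combining (i) with the bulk-edge correspondence for index pairings \cite[Theorem~1.1]{MS} gives an equality of traces.

\begin{corollary}\label{cor:bec}
Let $d\geq2$, let $\Xx$ have polynomial growth, and let $\Yy_1,\dots,\Yy_d$ be polynomially coarsely transverse half-spaces in the sense of \cite{MS}. Let $a$ and $a'$ be a projection and a unitary, in the order dictated by the parity of $d$, over the bulk and edge Schwartz algebras of \cite{MS}. If the Mayer--Vietoris boundary map of $\Yy_d$ sends $[a]$ to $[a']$, then
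\[
\Kubo_{\Yy_1,\dots,\Yy_d}(a)=(-1)^d\Kubo_{\Yy_1,\dots,\Yy_{d-1}}(a').
\]
\end{corollary}

The strongest statement one could hope for is that \eqref{eq:main} holds as soon as the traces in it exist. In Section~\ref{sec:sharp} we show that this is false in general.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $d\leq2$. In the setting of Theorem~\ref{thm:main}, equation \eqref{eq:main} holds for every unitary ($d=1$) or projection ($d=2$) over $A^+$ such that $\sum_\sigma(-1)^\sigma K_\sigma(a)$ is trace class.
\item Let $d\geq4$ and take the standard half-spaces of $\ZM^d$. There is a projection ($d$ even) or unitary ($d$ odd) $a\in M_N(C^*_u(\ZM^d))$ such that every $K_\sigma(a)$ is trace class, and yet
\[
\Kubo(a)=(-1)^{d+1}\,\frac{3\pi^2}{256}\notin\ZM.
\]
For $d=4$ all $K_\sigma(a)$ have finite rank.
\end{enumerate}
\end{theorem}

Part (i) follows from classical results; for $d=2$ we use the argument of Thiang and Xia \cite{TX}. We do not settle the case $d=3$. Nor do we know, for $d\geq3$, whether it would suffice that the $d!$ products of commutators in $K_\sigma(a)$ be trace class without the leading factor $a$ or $a^{-1}-1$.

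The proof of Theorem~\ref{thm:main}(i) is purely operator-theoretic. We insert a flux across each of the $d$ boundaries, as in the classical argument of Niu, Thouless and Wu \cite{NTW}. This turns the Kubo trace into the Chern number of an infinite-rank family over a torus. A difference construction, of the kind used in Bass's negative K-theory \cite{Bass}, then replaces the family by one which is constant modulo compact operators. It was observed in \cite{LT25} that the problem is governed by a system of ideals which is not linearly ordered, and an abstract integrality criterion for $d=2$ is given in \cite[Proposition~2.1]{LT23}.

\section{Roe Algebras and Index Pairings}\label{sec:prelim}

All Hilbert spaces are separable, $\KM$ denotes the compact operators, and $\Ll^q$ is the Schatten ideal with norm $\|\cdot\|_q$. Matrix amplifications are absorbed into the Hilbert space when convenient, and $K_d$ means $K_{d\bmod2}$.

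\subsection{Toeplitz Operators}

Let $\gamma_1,\dots,\gamma_d$ be irreducible self-adjoint Clifford matrices. As in \cite{PSB,MS}, we take $\gamma_1\cdots\gamma_d=\imath^n$ for $d=2n+1$, and we use the grading $\gamma_0=(-\imath)^n\gamma_1\cdots\gamma_d$ for $d=2n$. A \emph{unit tuple} is a tuple $v=(v_1,\dots,v_d)$ of commuting self-adjoint operators with $\sum_j v_j^2=1$. Then $v\cdot\gamma=\sum_j v_j\otimes\gamma_j$ is a self-adjoint unitary. For a projection $p$ ($d$ even) or a unitary $u$ ($d$ odd) put
\[
T(v,p)=pGp+1-p,\qquad T(v,u)=\Pi u\Pi+1-\Pi .
\]
Here $G$ is the block of $v\cdot\gamma$ which maps $\gamma_0=1$ to $\gamma_0=-1$, and $\Pi=\frac12(1+v\cdot\gamma)$. For a general representative $a$ we use its range projection, respectively its unitary part. These lie in $C^*(1,a)$ and have the same K-theory class as $a$.

If $T(v,a)$ is Fredholm for all representatives over a unital $C^*$-algebra $B$, then its index is additive and homotopy invariant, and so defines a homomorphism $K_d(B)\to\ZM$. We will always check the Fredholm property by applying the next lemma in a quotient algebra.

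\begin{lemma}\label{lem:invertible}
Let $v,w$ be unit tuples and $a$ a representative in a unital $C^*$-algebra. Suppose that each $w_i$ commutes with $a$ and with all $v_j$, and that $v\cdot w\geq c>0$. Then $T(v,a)$ is invertible.
\end{lemma}

\begin{proof}
Represent the algebra faithfully and put $\Phi=v\cdot\gamma$ and $\Gamma=w\cdot\gamma$, so that $\Phi\Gamma+\Gamma\Phi\geq2c$. If $\xi=p\xi$, then $\Gamma\xi=p\Gamma\xi$, and hence
\[
\|p\Phi\xi\|\,\|\xi\|\geq\operatorname{Re}\langle\Gamma\xi,\Phi\xi\rangle\geq c\|\xi\|^2 .
\]
The odd self-adjoint operator $p\Phi p$ is therefore invertible on the range of $p$.

In the odd case note that $\Pi\Gamma\Pi\geq c\Pi$ and $(1-\Pi)\Gamma(1-\Pi)\leq0$. For $\xi=\Pi\xi$ this gives
\[
c\|\xi\|^2\leq\langle\xi,\Gamma\xi\rangle=\langle u\xi,\Gamma u\xi\rangle\leq3\|\Pi u\xi\|\,\|\xi\|,
\]
and the same holds for $u^*$.
\end{proof}

For commuting self-adjoint unitaries $F_1,\dots,F_d$ we abbreviate
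\[
\Ind_F(a)=\Ind T(F/\sqrt d,a)
\]
whenever this operator is Fredholm. Taking $w=(0,\dots,F_j,\dots,0)$ in the lemma shows that
\begin{equation}\label{eq:degenerate}
T(F/\sqrt d,a)\text{ is invertible if }a\text{ commutes with some }F_j .
\end{equation}

\subsection{Half-Spaces and Dirac Operators}\label{ssec:dirac}

A geometric module is a Hilbert space $\Hh$ with a nondegenerate representation of $C_0(\Xx)$, which we extend to Borel functions. The algebra $C^*(\Zz\subset\Xx)$ is the norm closure of the locally compact operators of finite propagation which are supported within a finite distance of $\Zz$. Requiring uniform local compactness gives the subalgebra $C^*_u(\Zz\subset\Xx)$; see \cite[Section~2.1]{MS}. About the latter we only use that it contains $\KM(\Hh)$, and that for $\Hh=\ell^2(\ZM^d,\CM^N)$ and $\Zz=\ZM^d$ it contains all bounded operators of finite propagation.

Given coarsely transverse half-spaces, put $f_j=\delta_j+F_j$ and $h=f/|f|$. Then $h$ is a unit tuple, $F_j=\sgn h_j$, and
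\begin{equation}\label{eq:angle}
|h(x)-h(y)|\leq C\,\frac{1+\dist(x,y)}{|f(x)|}.
\end{equation}
For a Borel set $B\subset\SM^{d-1}$ let $\chi_B=\chi_B(h)$ be the projection onto the corresponding cone in $\Xx$.

\begin{definition}
Let $\Dd$, respectively $\Pp$, be the set of bounded operators $b$ such that $\chi_Bb\chi_{B'}$ is compact, respectively trace class, whenever $\dist(B,B')>0$.
\end{definition}

By Kasparov's lemma \cite[Lemma~5.4.7]{HR}, $\Dd$ is the $C^*$-algebra of operators which commute with all $h_j$ modulo compacts. It contains $C^*(\Zz\subset\Xx)$. Indeed, if $b$ has finite propagation and is supported near $\Zz$, then by \eqref{eq:angle} the operator $\chi_Bb\chi_{B'}$ is supported where $|f|$ and $\dist(\cdot,\Zz)$ are both bounded. This is a bounded set, so local compactness applies.

The operator $f\cdot\gamma$ is an invertible bounded perturbation of $D_{\Yy_1,\dots,\Yy_d}=\delta\cdot\gamma$, and its phase is $h\cdot\gamma$. The index pairing is therefore \cite[Lemma~A.3]{MS}
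\[
\langle[a],[D_{\Yy_1,\dots,\Yy_d}]\rangle=\Ind T(h,a).
\]
We use this as the definition for all representatives over $\Dd$. Constant matrices have index zero, so it does not matter whether scalar parts are subtracted.

\begin{lemma}\label{lem:compare}
For every representative $a$ over $\Dd$, both $T(h,a)$ and $T(F/\sqrt d,a)$ are Fredholm, and $\Ind_F(a)=\langle[a],[D_{\Yy_1,\dots,\Yy_d}]\rangle$.
\end{lemma}

\begin{proof}
We have $h\cdot F=\sum_j|h_j|\geq1$. Normalizing $(1-t)h+tF/\sqrt d$ pointwise thus gives a norm-continuous path of unit tuples $v_t$ with $v_t\cdot h\geq1/\sqrt d$. By Lemma~\ref{lem:invertible}, applied in the Calkin algebra with $w=h$, all $T(v_t,a)$ are Fredholm.
\end{proof}

\begin{remark}\label{rem:orthant}
{\rm If one of the projections $\prod_j\frac12(1\pm F_j)$ is zero, then the joint spectrum of $h$ misses an open orthant. Hence $h$ can be deformed to a constant through unit tuples which are continuous functions of $h$, and the index pairing vanishes.} $\diamond$
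\end{remark}

\subsection{Periodic Operators}

We identify an operator-valued function $b=\sum_nb_nz^n$ on $\TM^d$ with a convolution operator over $\ZM^d$, where $z^n$ is the translation by $n$. With the position operators $X_j$, put $\partial_jb=[X_j,b]=\sum_nn_jb_nz^n$. Using the normalized Haar measure, define
\begin{equation}\label{eq:tau}
\tau(b_0,\dots,b_d)=\sum_{\sigma\in\mathfrak S_d}(-1)^\sigma\int_{\TM^d}\Tr\big(b_0\,\partial_{\sigma(1)}b_1\cdots\partial_{\sigma(d)}b_d\big).
\end{equation}
Let $\langle\tau,a\rangle$ be $\tau(a,\dots,a)$ for even $d$ and $\tau(a^{-1}-1,a,a^{-1},\dots,a)$ for odd $d$. The only index formula that enters the proof of Theorem~\ref{thm:main} is the Atiyah--Singer theorem for the Dirac operator on the torus, in the following form.

\begin{theorem}[{\cite[Chapter~6]{PSB}, with the constants of \cite[Appendix~C]{MS}}]\label{thm:periodic}
Let $a\in C^\infty(\TM^d,M_N(\CM))$ be a projection ($d$ even) or unitary ($d$ odd). Its pairing with the standard Dirac operator $X\cdot\gamma$ equals $2^d\,\Xi_d\langle\tau,a\rangle$, and every integer occurs in this way.
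\end{theorem}

\section{Kubo formula}\label{sec:kubo}

In this section $F_j=2P_j-1$ are arbitrary commuting self-adjoint unitaries on a Hilbert space $\Hh$. Together with Lemma~\ref{lem:compare}, the following result proves Theorem~\ref{thm:main}(i). For the stabilized algebra one applies it to the module $\Hh\otimes\ell^2(\NM)$.

\begin{theorem}\label{thm:abstract}
Let $\Aa$ be a summable algebra. For every representative $a$ over $\Aa$, the index $\Ind_F(a)$ is defined and equals $\Kubo(a)$.
\end{theorem}

Let $I_j$ be the two-sided ideal of $\Aa$ generated by $[F_j,\Aa]$. It is closed under adjoints. Since $[F_j,b]b'=[F_j,bb']-b[F_j,b']$, summability says precisely that
\begin{equation}\label{eq:ideals}
I_{\sigma(1)}\cdots I_{\sigma(d)}\subset\Ll^1\qquad\text{for all }\sigma\in\mathfrak S_d .
\end{equation}

\begin{lemma}\label{lem:fredholm}
If $\Aa$ is summable, then $\Ind_F$ is defined on $K_d(\overline\Aa)$.
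\end{lemma}

\begin{proof}
In $\overline\Aa/\overline{I_j}$ the element $F_j$ is central. By \eqref{eq:degenerate}, $T(F/\sqrt d,a)$ is invertible modulo each $\overline{I_j}$, and hence modulo their intersection. The intersection of closed ideals in a $C^*$-algebra is their closed product, which consists of compact operators by \eqref{eq:ideals}.
\end{proof}

\subsection{Flux Insertion}

Let $\Ee$ be the set of Laurent polynomials $b=\sum_nb_nz^n$ with coefficients in $\Aa$ such that
\[
b_n\in I_j\quad\text{whenever }n_j\neq0 .
\]
This is a unital $*$-algebra, acting on $\ell^2(\ZM^d,\Hh)$. We define two homomorphisms on its algebraic K-group $K_d^{\rm alg}(\Ee)$.

The first is the index for $\tilde F_j=\sgn(X_j-\frac12)$. Consider the bounded band matrices $(b_{mn})_{m,n\in\ZM^d}$ with entries in $\Aa$ such that $b_{mn}\in I_j$ whenever $m_j\neq n_j$. They form a $*$-algebra which contains $\Ee$ and the $\tilde F_j$. In this algebra a commutator $[\tilde F_j,b]$ has all entries in $I_j$ and is supported near the $j$-th coordinate hyperplane. A product of $d$ such commutators, one for each $j$, thus has finitely many non-zero entries, and these are trace class by \eqref{eq:ideals}. So the algebra is summable for $\tilde F$, and Lemma~\ref{lem:fredholm} provides $\Ind_{\tilde F}$.

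The second is the pairing with $\tau$. As $\partial_jb$ has coefficients in $I_j$, the expression \eqref{eq:tau} is defined on $\Ee$. It is a Hochschild cocycle by the Leibniz rule. In terms of coefficients,
\[
\tau(b_0,\dots,b_d)=\sum_{n^0+\dots+n^d=0}\det(n^1,\dots,n^d)\,\Tr\big(b_{0,n^0}\,b_{1,n^1}\cdots b_{d,n^d}\big),
\]
where terms with zero determinant are omitted. In each remaining term $b_{1,n^1}\cdots b_{d,n^d}$ is trace class by \eqref{eq:ideals}. Since $\det(n^0,\dots,n^{d-1})=(-1)^d\det(n^1,\dots,n^d)$, the cocycle is cyclic. Hence $a\mapsto\langle\tau,a\rangle$ induces a homomorphism on $K_d^{\rm alg}(\Ee)$ \cite[Section~III.3]{Connes}.

Both homomorphisms recover the two sides of Theorem~\ref{thm:abstract}. Put
\[
U=\prod_{j=1}^d(1-P_j+z_jP_j),\qquad\hat b=UbU^*\quad(b\in\Aa).
\]

\begin{proposition}\label{prop:flux}
The map $b\mapsto\hat b$ is a $*$-homomorphism $\Aa\to\Ee$. For every representative $a$ over $\Aa$,
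\[
\Ind_{\tilde F}(\hat a)=\Ind_F(a),\qquad 2^d\,\Xi_d\langle\tau,\hat a\rangle=\Kubo(a).
\]
\end{proposition}

\begin{proof}
Modulo $I_j$ the projection $P_j$ is central, so that $\hat b$ does not depend on $z_j$. This means $\hat b\in\Ee$. From $\partial_jU=P_jU$ we get $\partial_j\hat b=\frac12U[F_j,b]U^*$. The integrand in \eqref{eq:tau} is therefore constant, and the second identity follows.

We also get $U^*X_jU=X_j+P_j$. Thus $U^*\tilde F_jU=\sgn(X_j+P_j-\frac12)$ acts on the fibre over $n\in\ZM^d$ as
\[
F_j^{(n)}=\begin{cases}F_j,&n_j=0,\\ \sgn(n_j),&n_j\neq0.\end{cases}
\]
Consequently $T(\tilde F/\sqrt d,\hat a)$ is unitarily equivalent to $\bigoplus_nT(F^{(n)}/\sqrt d,a)$. Only finitely many different operators occur in this sum, and those with $n\neq0$ are invertible by \eqref{eq:degenerate}. The summand $n=0$ has index $\Ind_F(a)$.
\end{proof}

\begin{remark}
{\rm By cyclicity, $\tau$ vanishes if its first argument is a constant scalar matrix. So for summable $a$ the Kubo trace does not change if a scalar matrix is added to the leading factor of $K_\sigma(a)$. In particular it agrees with the pairing used in \cite{MS}.} $\diamond$
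\end{remark}

\subsection{Reduction to the Periodic Case}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By Proposition~\ref{prop:flux} it suffices to show that the homomorphism
\[
\Delta=\Ind_{\tilde F}-2^d\,\Xi_d\langle\tau,\cdot\,\rangle
\]
vanishes on $K^{\rm alg}_d(\Ee)$. Let $\epsilon_j$ be the endomorphism of $\Ee$ which sets $z_j=1$. Elements in its image commute with $\tilde F_j$ and are annihilated by $\partial_j$. So $\Delta$ vanishes on all representatives in this image.

Starting from any representative $a_0$ over $\Ee$, define $a_1,\dots,a_d$ as follows. For odd $d$ let $a_j=a_{j-1}\,\epsilon_j(a_{j-1})^{-1}$. For even $d$ let
\[
a_j=Z\begin{pmatrix}a_{j-1}&0\\0&1-e\end{pmatrix}Z,\qquad
e=\epsilon_j(a_{j-1}),\quad Z=\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix}=Z^{-1}.
\]
In both cases $\Delta(a_j)=\Delta(a_{j-1})$. Note that $Z\,(e\oplus(1-e))\,Z=1\oplus0$, and that the same identity holds with any idempotent in place of $e$. By induction, $\epsilon_i(a_j)$ is therefore the constant matrix $1$, respectively $1\oplus0$, for all $i\leq j$. Call this constant $c$ for $j=d$. Then $a_d-c=a_d-\epsilon_j(a_d)$ has all its coefficients in matrices over $I_j$, for every $j$.

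If $b\in\bigcap_jI_j$ is self-adjoint, then $b^d\in\Ll^1$ by \eqref{eq:ideals}. Taking real and imaginary parts gives $\bigcap_jI_j\subset\Ll^d$. Hence $a_d$ is a representative over the unitization of the Banach algebra
\[
\Cc=C^1(\TM^d,\Ll^d).
\]
Since $\Ll^d$ is an ideal, $\Cc$ is spectrally invariant in $C(\TM^d,\KM)$. It is also dense, so the two algebras have the same K-theory. By H\"older's inequality, \eqref{eq:tau} defines a continuous cyclic cocycle on $\Cc^+$. Thus $\langle\tau,a_d\rangle$ depends only on the class of $a_d$ in $K_d(C(\TM^d,\KM))$.

The algebra $C(\TM^d,\KM)$ lies in the Roe algebra of $\ZM^d$. By Lemma~\ref{lem:compare}, $\Ind_{\tilde F}(a_d)$ is the pairing of the same class with the standard Dirac operator. The group $K_d(C(\TM^d,\KM))$ is generated by smooth matrix-valued projections or unitaries, so Theorem~\ref{thm:periodic} gives $\Delta(a_d)=0$.
\end{proof}

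\section{Summable Representatives}\label{sec:summable}

We return to the geometric setting and prove Theorem~\ref{thm:examples} and Theorem~\ref{thm:main}(ii).

\subsection{Trace-Class Pseudolocality}

The two statements of this subsection use only that $h$ is a unit tuple and $F_j=\sgn h_j$.

\begin{proposition}\label{prop:cones}
The set $\Pp$ is a summable algebra.
\end{proposition}

\begin{proof}
Clearly $\Pp$ is a self-adjoint linear space which contains the $F_j$. If $\dist(B,B')>0$ and $N$ is a small neighborhood of $B$, then
\[
\chi_Bbb'\chi_{B'}=\chi_Bb\,(\chi_Nb'\chi_{B'})+(\chi_Bb\chi_{N^c})\,b'\chi_{B'}.
\]
So $\Pp$ is an algebra. Let $J_j$ consist of those $b\in\Pp$ for which $\chi_Bb$ is trace class whenever $B$ has positive distance from the equator $\{\nu\in\SM^{d-1}:\nu_j=0\}$. The same splitting shows that $J_j$ is a two-sided ideal in $\Pp$.

If such a set $B$ lies in $\{\pm\nu_j>0\}$, then $\chi_B[F_j,b]=\pm2\chi_Bb\chi_{\{\pm\nu_j<0\}}$. Hence $[F_j,\Pp]\subset J_j$, and the products in Definition~\ref{def:summable} lie in $\bigcap_jJ_j$. The sets $\{|\nu_j|\geq1/\sqrt d\}$ cover the sphere, so this intersection consists of trace-class operators.
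\end{proof}

In particular, by the argument in Section~\ref{ssec:dirac}, the locally trace-class operators of finite propagation considered in \cite{LT25} lie in a summable algebra.

\begin{lemma}\label{lem:perturb}
Every $b\in\Dd$ has a compact perturbation in $\Pp$.
\end{lemma}

\begin{proof}
Choose successively finer finite Borel partitions $\mathcal Q_0=\{\SM^{d-1}\},\mathcal Q_1,\dots$ of the sphere whose mesh tends to zero. Call a pair of cells in $\mathcal Q_k$ \emph{new} if the cells have positive distance while their parents in $\mathcal Q_{k-1}$ have distance zero. For each new pair, $\chi_Q b\chi_{Q'}$ is compact. We write it as a finite-rank operator plus an error $E_{Q,Q'}=\chi_QE_{Q,Q'}\chi_{Q'}$, such that the norms of all the errors are summable. Then $b'=b-\sum E_{Q,Q'}$ is a compact perturbation of $b$.

For every $k$, the operator $b'$ is the sum of a finite-rank operator and of blocks between cells of $\mathcal Q_k$ at distance zero. If $\dist(B,B')$ exceeds twice the mesh of $\mathcal Q_k$, these blocks do not contribute to $\chi_Bb'\chi_{B'}$, which therefore has finite rank.
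\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In both cases we show that $a$ is summable and lies in $\Dd$. Theorem~\ref{thm:abstract} and Lemma~\ref{lem:compare} then give \eqref{eq:main}.

(i) It suffices to prove $a\in\Pp$. Let $\dist(B,B')>0$. By \eqref{eq:angle}, the operator $\chi_B\chi_x(a-s(a))\chi_y\chi_{B'}$ vanishes unless $\langle\dist(x,y)\rangle\geq c'|f(x)|$, where $c'>0$ depends on $B,B'$. For such pairs, polynomial transversality gives
\[
\langle\dist(x,y)\rangle\,\langle\dist(x,\Zz)\rangle\geq c''\langle\dist(x,x_*)\rangle^s .
\]
Applying \eqref{eq:decay} with $2k$ in place of $k$, we obtain
\[
\|\chi_Ba\chi_{B'}\|_1\leq C\sum_{x,y}\langle\dist(x,x_*)\rangle^{\mu-sk}\langle\dist(x,y)\rangle^{-k}.
\]
By polynomial growth this is finite for large $k$.

(ii) Let $H$ be the Hamiltonian and let $\Aa$ be generated by $\sgn H$, the $F_j$ and the constant matrices. The Fermi projection is $\frac12(1-\sgn H)$, and in the chiral case the Fermi unitary is an off-diagonal block of $\sgn H$. Both lie in the Roe algebra, so it suffices to show that $\Aa$ is summable.

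Expanding $\lambda(\lambda^2)^{-1/2}$ in the binomial series about $\lambda^2=\|H\|^2$ gives polynomials $q_k$ of degree at most $k$ with $\|\sgn H-q_k(H)\|\leq Ce^{-ck}$. Fix a product $K=\prod_i[F_{\sigma(i)},b_i]$, and write each $b_i$ as a polynomial in the generators. Replacing $\sgn H$ by $q_k(H)$ yields an operator $K^{(k)}$ with $\|K-K^{(k)}\|\leq Ce^{-ck}$. We have
\[
[F_j,q_k(H)]=\sum_{l=0}^{k-1}H^l\,[F_j,H]\,r_{k,l}(H)
\]
with polynomials $r_{k,l}$ of degree less than $k$, and $[F_j,H]$ is supported in $\{|\delta_j|\leq\rho\}$. By the Leibniz rule, $K^{(k)}$ is a sum of $O(k^d)$ products. Each of them contains $[F_j,H]$ for every $j$, and the propagations of its factors add up to $O(k)$. Such a product is unchanged if we insert, next to $[F_1,H]$, the projection onto
\[
\{x:\ |\delta_1(x)|\leq\rho,\ |\delta_j(x)|\leq Ck\text{ for all }j\}.
\]
Hence $K^{(k)}$ has rank at most $Ck^dn(Ck)$. It follows that
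\[
\sum_k\|K^{(k+1)}-K^{(k)}\|_1\leq C\sum_ke^{-ck}\,k^d\,n(C(k+1))<\infty,
\]
so $K$ is trace class.
\end{proof}

For Corollary~\ref{cor:bec}, note that a coarse boundary $\Zz_d$ of $\Yy_d$ satisfies $|\delta_d|\leq\dist(\cdot,\Zz_d)+C$. So $\Yy_1,\dots,\Yy_{d-1}$ are polynomially transverse relative to $\Zz_d$, and Theorem~\ref{thm:examples}(i) applies to both $a$ and $a'$.

\begin{example}\label{ex:mobility}
{\rm Let $\Zz=\Xx$ have polynomial growth. In a mobility gap, a random Fermi projection typically satisfies $\mathbb E\|\chi_xp\chi_y\|_1\leq Ce^{-c\dist(x,y)}$, see \cite{AG}. Under this bound the sum
\[
\sum_{x,y}\langle\dist(x,x_*)\rangle^{-\mu}e^{c\dist(x,y)/2}\|\chi_xp\chi_y\|_1
\]
has finite expectation for large $\mu$, so \eqref{eq:decay} holds almost surely. The Kubo formula then holds simultaneously for all polynomially transverse half-spaces. No ergodicity is needed.} $\diamond$
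\end{example}

\begin{example}\label{ex:hyperbolic}
{\rm Let $\Xx$ be the vertex set of a regular tessellation of the hyperbolic plane, with the hyperbolic metric, and let $\Yy_1,\Yy_2$ be cut out by two crossing geodesics. The points counted by $n(R)$ lie within distance $\rho$ of a geodesic segment of length $O(R)$, so $n(R)=O(R)$. The Hall conductance of every gapped finite-range Hamiltonian therefore exists and equals the index, even if its Fermi projection decays more slowly than the volume grows.} $\diamond$
\end{example}

\subsection{Arbitrary Classes}

We use two results from K-theory. The first is Paschke duality \cite[Chapter~5]{HR}: if $C(\SM^{d-1})$ is represented unitally and no non-zero function acts compactly, then $K_d(\Dd)$ is the reduced K-homology of $\SM^{d-1}$ in degree $d-1$, and so is isomorphic to $\ZM$. The second is that the algebraic and topological $K_1$-groups of a stable $C^*$-algebra agree \cite{SW}.

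\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\Hh_1=\Hh\oplus\ell^2(\ZM^d)$ and $\Hh_2=\Hh_1\otimes\ell^2(\NM)$, and identify $\Hh_1$ with $\Hh_1\otimes e_0$. Extend $F$ and $h$ to these spaces using the standard half-spaces of $\ZM^d$. Let $\Dd_i$ and $\Pp_i$ be the corresponding algebras. Represent the given class by a projection $a$ over $A^+$, or by a unitary with scalar part $1$, and extend $a$ to $\Hh_1$ and $\Hh_2$ by its scalar part.

Paschke duality applies to $\Hh_1$, so $K_d(\Dd_1)\cong\ZM$. Smooth periodic projections or unitaries on $\ell^2(\ZM^d)$, extended to $\Hh_1$ by $0$ or $1$, are matrices over $\Pp_1$ by the proof of Theorem~\ref{thm:examples}(i). By Theorem~\ref{thm:periodic} they attain every index. The index is thus a surjection $K_d(\Dd_1)\to\ZM$, hence a bijection, and $[a]=[b]$ in $K_d(\Dd_1)$ for one of these periodic elements $b$.

Let $d$ be even. After adding blocks $0$ and $1$ to $a$ and $b$, we have $a=WbW^{-1}$ with $W$ invertible over $\Dd_1$. Passing to $W\oplus W^{-1}$, we may assume that $W$ is a product of elementary matrices. By Lemma~\ref{lem:perturb}, we can change the off-diagonal entry of each factor by a compact operator so that it lies in $\Pp_1$. The resulting product $W'$ is invertible over $\Pp_1$. Put $a'=W'bW'^{-1}$ and extend it to $\Hh_2$ by the scalar part of $a$.

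Let $d$ be odd. The element $ab^{-1}$, extended by $1$ to $\Hh_2$, is trivial in the topological $K_1$-group of $\Dd_1\otimes\KM$, and hence in the algebraic one. After adding an identity block, it is therefore a product $W$ of elementary matrices over $(\Dd_1\otimes\KM)^+\subset\Dd_2$. Perturb $W$ as before to an invertible $W'$ over $\Pp_2$, and put $a'=W'b$.

In both cases $a'$ is a representative over $\Pp_2$, hence summable, and $a'-a$ is compact. By assumption, every joint eigenspace of $F$ is infinite-dimensional in the complement of $\Hh\otimes e_0$, both in $\Hh_2$ and in $\Hh\otimes\ell^2(\NM)$. So there is a unitary $\Hh_2\to\Hh\otimes\ell^2(\NM)$ which intertwines the $F_j$ and fixes $\Hh\otimes e_0$. As $A\otimes\KM$ contains all compact operators, this unitary carries $a'$ to a summable representative over $(A\otimes\KM)^+$.

The classes of $a'$ and $a$ differ by an element in the image of $K_d(\KM)$. For odd $d$ this group is zero. For even $d$ we remove the difference by adding copies of $e$ or $1-e$ as direct summands, where $e\in\Pp_2$ is a rank-one projection.
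\end{proof}

\section{The Trace-Class Hypothesis}\label{sec:sharp}

\subsection{Dimensions One and Two}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
By Lemma~\ref{lem:compare} it suffices to compute $\Ind_F$. Let $d=1$ and $P=P_1$. The diagonal blocks of $(u^*-1)[F_1,u]$ are $-2Pu^*(1-P)uP$ and $2(1-P)u^*Pu(1-P)$, and they are trace class. The Calder\'on--Fedosov formula gives
\[
\Ind_F(u)=\|(1-P)uP\|_2^2-\|Pu(1-P)\|_2^2=\Kubo(u).
\]

Let $d=2$ and let $A_j=pF_jp$ act on the range of $p$. Then $\sum_\sigma(-1)^\sigma K_\sigma(p)=[A_1,A_2]$. Both $h_j$ and $F_jh_j=|h_j|$ commute with $p$ modulo compacts, so $[F_j,p]h_j$ and $h_j[F_j,p]$ are compact. Hence
\[
[F_1,p][F_2,p]=[F_1,p](h_1^2+h_2^2)[F_2,p]
\]
is compact, and so is $(1-A_1^2)(1-A_2^2)=p[F_1,p]^2[F_2,p]^2$. The essential spectrum of $A_1+\imath A_2$ thus lies in the boundary of the square $[-1,1]^2$.

By the theorem of Helton--Howe and Carey--Pincus \cite{HH,CP}, two self-adjoint operators with trace-class commutator satisfy $2\pi\imath\Tr[A_1,A_2]=\int g$ for an integrable function $g$ on $\CM$ which equals $-\Ind(A_1+\imath A_2-\lambda)$ at almost every $\lambda$ outside the essential spectrum. Here this gives $2\pi\imath\Tr[A_1,A_2]=-4\Ind_F(p)$, which is the claim.
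\end{proof}

\subsection{Shrinking Loops of Matrices}

The counterexample rests on two matrix-valued functions $\alpha,\beta$ on the plane. They decay at infinity, and their Jacobian vanishes term by term except at one place, where its trace is non-zero. Write $\nabla_i\alpha(x)=\alpha(x)-\alpha(x-e_i)$.

\begin{proposition}\label{prop:fields}
For every $r$ there are functions $\alpha,\beta:\ZM^2\to M_3(\CM)$ with $0\leq\alpha,\beta\leq\frac12$, tending to zero at infinity, such that for all $x,y$ with $|x-y|_\infty\leq r$,
\begin{equation}\label{eq:jacobian}
\nabla_2\alpha(x)\,\nabla_1\beta(y)=0,\qquad
\nabla_1\alpha(x)\,\nabla_2\beta(y)=\begin{cases}\frac1{16}\mathbf 1_3,&x_1=y_2=0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

We build these functions row by row. A \emph{loop} is a finitely supported sequence $(\alpha_i,\beta_i)_{i\in\ZM}$ of pairs of positive semidefinite $3\times3$ matrices in which consecutive pairs differ in at most one entry. Accordingly we speak of $\alpha$-steps and $\beta$-steps. The \emph{size} of a loop is the largest norm of its matrices. Two loops $(\alpha,\beta)$ and $(\alpha',\beta')$ are \emph{adjacent} if
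\[
\beta'=\beta\quad\text{and}\quad(\alpha_i'-\alpha_i)(\beta_{i\pm1}-\beta_i)=0\ \text{ for all }i,
\]
or if the same holds with $\alpha$ and $\beta$ exchanged.

\begin{lemma}\label{lem:shrink}
Every loop of size at most $M$ is connected to a loop of size at most $M/2$ by a finite chain of adjacent loops of size at most $2M$.
\end{lemma}

\begin{proof}
Replacing three consecutive terms $\xi,\xi,\eta$ by $\xi,\eta,\eta$ gives an adjacent loop. By sliding steps in this way we can insert or delete repeated terms freely. After such padding, each of the following moves produces an adjacent loop, also with $\alpha$ and $\beta$ exchanged.
\begin{enumerate}
\item[(A)] A segment on which $\beta$ is constant is replaced by another such segment with the same endpoints.
\item[(B)] A step $(\alpha,\beta),(\alpha,\beta')$ is replaced by $(\alpha,\beta),(\tilde\alpha,\beta),(\tilde\alpha,\beta'),(\alpha,\beta')$, provided that $(\tilde\alpha-\alpha)(\beta'-\beta)=0$.
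\end{enumerate}
Suppose that $\|\alpha_i\|\leq M_1$ and $\|\beta_i\|\leq M_2$ for all $i$, and let $0<2\varepsilon\leq M_1$. We claim that one can reach a loop with $\|\alpha_i\|\leq2\varepsilon$ through loops with $\|\alpha_i\|\leq M_1$ and $\|\beta_i\|\leq M_2+\varepsilon$. Put $\lambda=M_1/\varepsilon$.

By (A), we replace each $\beta$-step by a segment which goes down to $0$ and up again along spectral decompositions. We may thus assume that each $\beta$-step goes, in one direction or the other, between matrices $\beta$ and $\beta+tww^*$ of norm at most $M_2$, where $|w|=1$ and $0<t\lambda^2\leq\varepsilon$.

Consider one such step, taken at the value $\alpha$. Choose a unit vector $w'\in\CM^3$ orthogonal to $w$ and $\alpha w$, and put
\[
\alpha'=(1-w'w'^*)\,\alpha\,(1-w'w'^*)+\varepsilon w'w'^* .
\]
Then $\alpha'w=\alpha w$, so by (B) we may take the step at $\alpha'$ instead. With $v_\pm=w\pm\lambda w'$ we have
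\[
ww^*=\tfrac12v_+v_+^*+\tfrac12v_-v_-^*-\lambda^2w'w'^* .
\]
By (A), we split the step into three steps, with these increments multiplied by $t$ and in this order starting from $\beta$. The intermediate matrices are positive and have norm at most $M_2+t\lambda^2$. For $v\in\{v_+,v_-,w'\}$ the positive matrix
\[
\alpha_v=\frac{(\alpha'v)(\alpha'v)^*}{\langle v,\alpha'v\rangle}
\]
satisfies $\alpha_vv=\alpha'v$. By (B), the step proportional to $vv^*$ may be taken at $\alpha_v$. Now $\|\alpha_{w'}\|=\varepsilon$ and
\[
\|\alpha_{v_\pm}\|=\frac{|\alpha w|^2+\varepsilon^2\lambda^2}{\langle w,\alpha w\rangle+\varepsilon\lambda^2}\leq\frac{2M_1^2}{\varepsilon\lambda^2}=2\varepsilon .
\]
After this is done for all $\beta$-steps, each of them is taken where $\|\alpha\|\leq2\varepsilon$. By (A), we replace each maximal segment of constant $\beta$ by a single $\alpha$-step. This proves the claim.

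Apply the claim with $M_1=M_2=M$ and $\varepsilon=M/8$. Then apply it with $\alpha$ and $\beta$ exchanged, $M_1=9M/8$, $M_2=M/4$ and the same $\varepsilon$. The final loop has size at most $3M/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
We first define functions $\alpha^0,\beta^0$ whose rows $x_2=\text{const}$ are loops. The rows $x_2\leq-2$ are zero. In the rows $x_2=-1$ and $x_2=0$ let $\alpha^0=\frac14\mathbf 1_3$ for $x_1\in\{0,1\}$. In the row $x_2=0$ let $\beta^0=\frac14\mathbf 1_3$ for $x_1\in\{-1,0\}$. All other values in these two rows are zero. Row $0$ is a loop of size $\frac14$. For the rows above it, concatenate the chains of Lemma~\ref{lem:shrink} for $M=\frac14,\frac18,\dots$. Each row is finitely supported and the sizes tend to zero, so $\alpha^0$ and $\beta^0$ vanish at infinity.

Consider a unit square of the lattice. By adjacency, and by inspection of the initial rows, the increment of $\alpha^0$ along any of its edges annihilates the increment of $\beta^0$ along either perpendicular edge. The only exception occurs in the square $\{-1,0\}^2$, where the horizontal increments of $\alpha^0$ and the vertical increments of $\beta^0$ all equal $\frac14\mathbf 1_3$.

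Fix an integer $m>r$ and let $\alpha(x)=\alpha^0(\lfloor x_1/m\rfloor,\lfloor x_2/m\rfloor)$, and likewise for $\beta$. If $\nabla_1\alpha(x)$ and $\nabla_2\beta(y)$ are both non-zero, then $x_1=mi$ and $y_2=mj$ for some integers $i,j$. If also $|x-y|_\infty\leq r$, they are increments of $\alpha^0$ and $\beta^0$ along perpendicular edges of the square $\{i-1,i\}\times\{j-1,j\}$. The same argument applies with the two directions exchanged, and \eqref{eq:jacobian} follows.
\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) for $d=4$]
For a shift $S$ define
\[
w_0=\tfrac12(1-S),\quad w_1=\tfrac12(1+S),\quad \ell=\tfrac12(1+\imath S),\quad m=w_1^*w_1=\tfrac14(2+S+S^*).
\]
Note that $w_0^*w_0+w_1^*w_1=1$. Let $S_1,S_2$ be the shifts on $\Hh_0=\ell^2(\ZM^2,\CM^3)$ and put $L=\ell(S_1)\ell(S_2)$. Take $\alpha,\beta$ from Proposition~\ref{prop:fields}, with $r$ fixed below, and define positive operators
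\[
e_{10}=L^*\alpha L,\qquad e_{01}=\beta,\qquad e_{11}=0,\qquad e_{00}=1-e_{10}-e_{01}.
\]
The operators
\[
V_\kappa=e_{\kappa_1\kappa_2}^{1/2}\,w_{\kappa_3}(S_1)\,w_{\kappa_4}(S_2),\qquad\kappa\in\{0,1\}^4,
\]
are the components of an isometry $V:\Hh_0\to\bigoplus_\kappa\Hh_0$. Let $p=VV^*$, and let $P_j$ project onto the summands with $\kappa_j=1$.

\emph{Locality.} Put $\iota_1(n)=n$ and $\iota_0(n)=-1-n$. We place the site $x$ of the summand $\kappa$ at
\[
\big(\iota_{\kappa_1}(|x_1|),\,\iota_{\kappa_2}(|x_2|),\,\iota_{\kappa_3}(0),\,\iota_{\kappa_4}(0)\big)\in\ZM^4 .
\]
This map is at most four-to-one. It embeds $\bigoplus_\kappa\Hh_0$ into $\ell^2(\ZM^4,\CM^{12})$ in such a way that $P_j$ is the restriction of the projection onto the standard half-space $\{x_j\geq0\}$. We extend $p$ by zero. Since $\alpha$ and $\beta$ are compact operators, $p$ is a compact perturbation of the projection obtained for $\alpha=\beta=0$. That projection involves only the summands with $\kappa_1=\kappa_2=0$ and has finite propagation in $\ZM^4$. Hence $p\in M_{12}(C^*_u(\ZM^4))$.

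\emph{Finite rank.} Put $T_j=V^*P_jV$ and $g_{ij}=V^*P_iP_jV-T_iT_j$, so that $g_{ji}=g_{ij}^*$. Since $p[F_i,p][F_j,p]=-4Vg_{ij}V^*$, we have
\[
K_\sigma(p)=16\,Vg_{\sigma(1)\sigma(2)}\,g_{\sigma(3)\sigma(4)}V^* .
\]
Now $T_3=m(S_1)$, $T_4=m(S_2)$ and $V^*P_3P_4V=T_3T_4$. Thus $g_{34}=g_{43}=0$, which disposes of all terms containing $g_{12}$ or $g_{21}$. With $E=\sum_{k}w_k(S_2)^*e_{10}w_k(S_2)$, and all other polynomials evaluated at $S_1$,
\[
g_{13}=w_1^*Ew_1-\sum_kw_k^*Ew_k\,m .
\]
This expression vanishes when $\alpha$ is commuted to the left of all powers of $S_1$. Since $[S_1,\alpha]=-(\nabla_1\alpha)S_1$, it follows that $g_{13}$ is a finite linear combination of operators $S^n(\nabla_1\alpha)S^{n'}$ with $n,n'\in\ZM^2$. The coefficients and exponents do not depend on $\alpha$ or $\beta$. In the same way $g_{14}$, $g_{23}$ and $g_{24}$ are expressed through $\nabla_2\alpha$, $\nabla_1\beta$ and $\nabla_2\beta$, respectively.

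Hence there is a universal $r$ for which every remaining product $g_{ij}g_{kl}$ is a universal linear combination of operators $S^nMS^{n'}$. Here $M$ is multiplication by one of the two left-hand sides of \eqref{eq:jacobian}, or by its adjoint, with $y-x$ fixed and $|y-x|_\infty\leq r$. By \eqref{eq:jacobian} these operators have finite rank, and so all $K_\sigma(p)$ have finite rank.

\emph{The trace.} The step functions $\alpha=\frac14\chi(x_1\geq0)\mathbf 1_3$ and $\beta=\frac14\chi(x_2\geq0)\mathbf 1_3$ also satisfy \eqref{eq:jacobian}. By the previous paragraph they give the same operators $g_{\sigma(1)\sigma(2)}g_{\sigma(3)\sigma(4)}$, so we may compute with them. With $\Omega_{ij}=[T_i,T_j]=g_{ji}-g_{ij}$ we have
\[
\sum_\sigma(-1)^\sigma g_{\sigma(1)\sigma(2)}g_{\sigma(3)\sigma(4)}
=\{\Omega_{12},\Omega_{34}\}-\{\Omega_{13},\Omega_{24}\}+\{\Omega_{14},\Omega_{23}\},
\]
and only the middle anticommutator is non-zero. Let $\chi$ be the projection onto $\ell^2(\NM)\subset\ell^2(\ZM)$, where $0\in\NM$. On $\ell^2(\ZM)\otimes\ell^2(\ZM)\otimes\CM^3$,
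\[
\Omega_{13}=\tfrac14\sum_kw_k^*\ell^*[\chi,m]\ell w_k\otimes\ell^*\ell\otimes\mathbf 1_3,\qquad
\Omega_{24}=1\otimes\tfrac14\sum_kw_k^*[\chi,m]w_k\otimes\mathbf 1_3 .
\]
Using $\ell^*\ell=\frac14(2+\imath S-\imath S^*)$ and $\Tr(S^*[\chi,S])=-\Tr(S[\chi,S^*])=1$, we find $\Tr(\ell^*\ell[\chi,m])=-\imath/8$. Therefore
\[
\Tr(\Omega_{13}\Omega_{24})=\Tr(\Omega_{24}\Omega_{13})=\frac3{16}\Big(\frac{-\imath}8\Big)^2=-\frac3{1024}.
\]
Since $\Xi_4=-\pi^2/8$, we conclude that $\Kubo(p)=-\frac{\pi^2}8\cdot16\cdot\frac6{1024}=-\frac{3\pi^2}{256}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) for $d\geq5$]
Let $d=2n\geq6$, and let $q$ be a smooth periodic projection on $\ZM^{d-4}$ of index $1$. By Theorem~\ref{thm:examples}(i) it is summable and $\Kubo(q)=1$. Take $a=p\otimes q$ with $p$ as above. Then $K_\sigma(a)$ is a product of $n$ factors $a[F_i,a][F_j,a]$. Such a factor vanishes if exactly one of $i,j$ is at most $4$, because $p[F_i,p]p=0$. Each remaining term equals $K_{\sigma'}(p)\otimes K_{\sigma''}(q)$ and is trace class. Every pair $(\sigma',\sigma'')$ occurs $\binom n2$ times, with sign $(-1)^{\sigma'}(-1)^{\sigma''}$. As $\binom n2\Xi_d=\Xi_4\Xi_{d-4}$, we get $\Kubo(a)=\Kubo(p)$.

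Let $d=2n+1\geq5$. Now let $p$ denote the example in dimension $2n$, and take $a=p\otimes S+(1-p)\otimes1$. Then $a-1=p\otimes(S-1)$. Suppose $\sigma(k+1)=d$, and let $\sigma'$ be obtained by deleting this entry. If $k$ is odd, then $K_\sigma(a)=0$, since it contains an odd number of commutators $[F_i,p]$ between two factors $p$. If $k$ is even, then $(-1)^\sigma=(-1)^{\sigma'}$ and
\[
K_\sigma(a)=K_{\sigma'}(p)\otimes(S^*-1)\,|S-1|^{k}\,[2\chi,S]\,|S-1|^{2n-k}.
\]
The second factor has rank one. Its trace is twice the coefficient of $z^{-1}$ in $(z^{-1}-1)(2-z-z^{-1})^n$, which gives $2\binom{2n+1}n$. There are $n+1$ even values of $k$, and $2(n+1)\binom{2n+1}n\Xi_{2n+1}=-\Xi_{2n}$. Hence $\Kubo(a)=-\Kubo(p)$.
\end{proof}

\end{document}
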